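\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcounter{cond}
\newenvironment{conditions}{\begin{list}%
{\rm\bf\Roman{cond}.\hfill}{\usecounter{cond}\leftmargin=1.1cm
\labelwidth=1.1cm \labelsep=0cm \parsep=0cm}}{\end{list}}

\newcommand{\Ri}{\mathbf{R}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\startproof}[1]{\noindent{\bf #1}\hspace{8pt}}
\newcommand{\finishproof}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of the flow criterion\\[2mm]
for invariance under degenerate elliptic semigroups}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
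\noindent
Consider the semigroup on $L_2(\Ri^d)$ generated by a degenerate elliptic
operator in divergence form with Lipschitz coefficients.
A theorem of ter Elst, Robinson and Sikora describes its invariant subspaces
$L_2(\Omega)$ by means of the flows along the rows of the coefficient matrix.
We give a short, elementary proof which uses neither the theory of Dirichlet
forms nor integration over $\partial\Omega$.
The same proof extends the theorem from Lipschitz domains to sets of locally
finite perimeter.
\end{abstract}

\section{Introduction}\label{S1}

A diffusion whose coefficients degenerate may be unable to leave a proper
subset $\Omega$ of $\Ri^d$ (see \cite{ERSZ}, \cite{RS1}, \cite{ER}).
For Lipschitz coefficients ter Elst, Robinson and Sikora \cite{ERS1} related
this phenomenon to the invariance of $\Omega$ under $d$ ordinary differential
equations.
The purpose of this note is to simplify the proof of their theorem.
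We begin with the objects which occur in its statement.

First, let $C=(c_{kl})$ be a real symmetric matrix with entries in
$W^{1,\infty}(\Ri^d)$ such that $C(x)\geq0$ for all $x$.
Write $\cd=C_c^\infty(\Ri^d)$ and let $h$ be the closure in $L_2(\Ri^d)$ of the form
\[
\varphi\mapsto\int_{\Ri^d}\langle\nabla\varphi,C\nabla\varphi\rangle
\]
on $\cd$.
The associated self-adjoint operator $H$ is the Friedrichs extension of the
operator $\varphi\mapsto-\divv(C\nabla\varphi)$ on $\cd$
(see \cite{Kat}, Chapter~VI).
Set $S_t=e^{-tH}$.

Secondly, for $k\in\{1,\ldots,d\}$ put $c_k=Ce_k$, where $e_1,\ldots,e_d$ is
the standard basis.
The $L_2$-closure of the operator
$\varphi\mapsto\langle c_k,\nabla\varphi\rangle=\sum_l c_{kl}\,\partial_l\varphi$
on $\cd$ generates a group $T^{(k)}$, called the flow of $c_k$.
Its construction is recalled in Section~\ref{S2}.
All these operators commute with complex conjugation, so we work with
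real functions throughout.

The following is Theorem~1.1 of \cite{ERS1}.

\begin{thm}\label{t1}
For a measurable set $\Omega\subseteq\Ri^d$ consider the two conditions below.
\begin{conditions}
\item $S_tL_2(\Omega)\subseteq L_2(\Omega)$ for all $t>0$.
\item $T^{(k)}_tL_2(\Omega)=L_2(\Omega)$ for all $k\in\{1,\ldots,d\}$ and $t\in\Ri$.
\end{conditions}
The implication {\rm I}$\Rightarrow${\rm II} always holds.
The converse holds if $C_c^\infty(\Ri^d)$ is a core for $H$, and also if
$\Omega$ is open with a locally Lipschitz boundary.
\end{thm}

The last hypothesis means that near each point of $\partial\Omega$, after an
isometric change of coordinates, $\Omega$ coincides with
$\{(x_1,x'):x_1>\tau(x')\}$ for some $\tau\in W^{1,\infty}(\Ri^{d-1})$.
Two variants of the theorem require only a few more lines.

\begin{prop}\label{p1}
Conditions {\rm I} and {\rm II} are also equivalent in each of the following cases.
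\begin{itemize}
\item[{\rm(a)}] $\Omega$ has locally finite perimeter, i.e.\ the distribution
$\nabla\one_\Omega$ is a vector-valued Radon measure.
\item[{\rm(b)}] For some $p\in[1,\infty]$ the space $C_c^\infty(\Ri^d)$ is a
core for the generator of $S$ on $L_p(\Ri^d)$, in the weak$^*$ sense if $p=\infty$.
\end{itemize}
\end{prop}

Case~(b) was obtained, for open sets, in the journal version \cite{ERS2} of
\cite{ERS1}.
We know of no earlier statement of Case~(a).

The implication I$\Rightarrow$II and the core case of Theorem~\ref{t1} go back
to Robinson and Sikora \cite{RS2}.
Both \cite{RS2} and \cite{ERS1}, to which our comparisons refer, prove
I$\Rightarrow$II with the carr\'e du champ on the algebra $D(h)\cap L_\infty$
and the locality of the closed form $h$.
This gives invariance under an auxiliary family of flows, which must then be
compared with the $T^{(k)}$.
For the converse they invoke an invariance criterion for local Dirichlet forms.
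The Lipschitz case in \cite{ERS1} passes in addition through the Trotter
formula, the flows on $L_\infty$ and the Gauss--Green theorem.
It ends either with the capacity theorem of \cite{RS1} or with a partition of
unity and logarithmic cut-off functions.

None of these tools is needed below.
Our proof of Theorem~\ref{t1} does not even use that $S$ is submarkovian.
It is organized around the linear functional
\[
F(\Phi)=\int_\Omega\divv(C\Phi),\qquad\Phi\in C_c^\infty(\Ri^d;\Ri^d),
\]
which makes sense for every measurable $\Omega$ and is a weak form of the flux
studied in \cite{RS1}.
Condition~II says that $F=0$, as was already observed in \cite{RS2}.
The simplification has two sources.
First, Condition~I makes $F(\varphi\nabla\psi)$ symmetric in $\varphi$ and
$\psi$, and this symmetry alone forces $F=0$.
Secondly, if $F=0$ and $u_n$ is the usual mollification of $\one_\Omega$, then
$C\nabla u_n$ is bounded in $L_\infty$.
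For a Lipschitz domain $\nabla u_n$ is locally bounded in $L_1$.
Multiplying the two bounds controls the energy of $u_n$.

\section{Flows}\label{S2}

In this section we translate Condition~II into the equation $F=0$.
From now on $\Omega$ is measurable and $P$ denotes multiplication by $\one_\Omega$.

Let $b\in W^{1,\infty}(\Ri^d;\Ri^d)$ and let $t\mapsto\omega_t(x)$ solve
$\dot\omega=b(\omega)$ with $\omega_0(x)=x$.
The maps $\omega_t$ form a group, with $\Lip(\omega_t)\leq e^{|t|\Lip(b)}$ and
$|\omega_t(x)-x|\leq|t|\,\|b\|_\infty$.
Hence $T_t\varphi=\varphi\circ\omega_t$ defines a strongly continuous group on
$L_2(\Ri^d)$.
By the chain rule its generator extends the closure $Y$ of the operator
$\varphi\mapsto\langle b,\nabla\varphi\rangle$ on $\cd$.
In fact the generator equals $Y$.
Indeed, the compactly supported Lipschitz functions form a $T$-invariant
subspace of $W^{1,2}(\Ri^d)\subseteq D(Y)$ which is dense in $L_2(\Ri^d)$, and
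a dense invariant subspace of the domain of a generator is a core
(\cite{EN}, Proposition~II.1.7).
This standard construction can be found in \cite{RS2}, Section~2.

The next lemma also appears in that section, where it is derived from
$L_1$--$L_\infty$ duality and the Trotter formula.
We use instead the usual energy estimate for transport equations.

\begin{lemma}\label{l1}
One has $T_tL_2(\Omega)=L_2(\Omega)$ for all $t\in\Ri$ if and only if
$\int_\Omega\divv(\varphi\,b)=0$ for all $\varphi\in\cd$.
\end{lemma}

\startproof{Proof}
Suppose $T_tL_2(\Omega)=L_2(\Omega)$ for all $t$.
As $T_tL_2(\Omega)=L_2(\omega_{-t}(\Omega))$, it follows that
$\one_\Omega\circ\omega_t=\one_\Omega$ almost everywhere.
So $P$ commutes with $T$, and hence with $Y$.
Given $\varphi\in\cd$, choose $\chi\in\cd$ equal to $1$ near $\supp\varphi$.
Integration by parts, which extends from $\cd$ to $D(Y)$ by closure, gives
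\[
\int_\Omega\divv(\varphi\,b)=(P\chi,\divv(\varphi\,b))
=-(YP\chi,\varphi)=-(PY\chi,\varphi)=0 .
\]

Conversely, suppose that the integrals vanish, and set $Q=I-P$.
For $\varphi\in\cd$ the function $\divv(\varphi^2b)$ has integral zero over
$\Omega$ and over $\Ri^d$, and therefore over $\Omega^{\rm c}$.
This says that
\[
2\,(Q\varphi,Y\varphi)=-(Q\varphi,(\divv b)\,Q\varphi).
\]
The identity extends to all $\varphi\in D(Y)$ by closure.
For such $\varphi$ it shows that $f(t)=\|QT_t\varphi\|_2^2$ satisfies
$|f'|\leq\|\divv b\|_\infty\,f$.
Hence
\[
\|QT_t\varphi\|_2^2\leq e^{|t|\,\|\divv b\|_\infty}\,\|Q\varphi\|_2^2
\]
for all $t\in\Ri$ and, by density, all $\varphi\in L_2(\Ri^d)$.
Thus $T_tL_2(\Omega)\subseteq L_2(\Omega)$ for all $t\in\Ri$, and the group law
gives equality.
\finishproof

Since $F(\varphi\,e_k)=\int_\Omega\divv(\varphi\,c_k)$, the lemma with
$b=c_1,\ldots,c_d$ shows that \emph{Condition~{\rm II} holds if and only if $F=0$}.

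\section{Semigroup invariance}\label{S3}

We now compare the equation $F=0$ with Condition~I.
The link is the product rule, which gives
\begin{equation}\label{e1}
F(\varphi\nabla\psi)
=\int_\Omega\langle\nabla\varphi,C\nabla\psi\rangle-(P\varphi,H\psi)
\end{equation}
for all $\varphi,\psi\in\cd$.
Note that the integral on the right is symmetric in $\varphi$ and $\psi$.

As in \cite{RS2} and \cite{ERS1}, the implication II$\Rightarrow$I will be
reduced to the inclusion $P\cd\subseteq D(h)$.
General criteria of this kind are given in \cite{FOT}, Theorem~1.6.1, and
\cite{ER}, Proposition~2.1.
When $F=0$ the reduction follows directly from (\ref{e1}).

\begin{lemma}\label{l2}
If $F=0$ and $P\cd\subseteq D(h)$, then Condition~{\rm I} holds.
\end{lemma}

\startproof{Proof}
Let $\varphi,\psi\in\cd$.
Then
$h(P\varphi,\psi)=(P\varphi,H\psi)=\int_\Omega\langle\nabla\varphi,C\nabla\psi\rangle$
by (\ref{e1}).
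Therefore
\[
h(P\varphi,\psi)=h(\varphi,P\psi)
\qquad\mbox{and}\qquad
|h(P\varphi,\psi)|\leq h(\varphi)^{1/2}\,h(\psi)^{1/2}.
\]
Letting $\psi\to P\varphi$ in $D(h)$ in the inequality gives
$h(P\varphi)\leq h(\varphi)$.
Since $h$ is closed with core $\cd$, it follows that $P$ maps $D(h)$
continuously into itself and that the equality holds for all
$\varphi,\psi\in D(h)$.
If now $\varphi\in D(H)$, then
$h(P\varphi,\psi)=h(\varphi,P\psi)=(PH\varphi,\psi)$ for all $\psi\in D(h)$.
So $P\varphi\in D(H)$ and $HP\varphi=PH\varphi$.
Hence $P$ commutes with $S$.
\finishproof

\startproof{Proof of Theorem~\ref{t1}}
``I$\Rightarrow$II''.
Each $S_t$ is self-adjoint, so Condition~I implies that $P$ commutes with $S$,
and hence with $H$.
Both terms on the right of (\ref{e1}) are then symmetric.
Thus
\[
F(\varphi\nabla\psi)=F(\psi\nabla\varphi)
\]
for all $\varphi,\psi\in\cd$.
Taking $\psi=1$ near $\supp\varphi$ shows that $F(\nabla\varphi)=0$ for all
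$\varphi\in\cd$.
Consequently $2F(\varphi\nabla\psi)=F(\nabla(\varphi\psi))=0$ for all
$\varphi,\psi\in\cd$.
Taking $\psi(x)=x_k$ near $\supp\varphi$ gives $F(\varphi\,e_k)=0$.
So $F=0$, which is Condition~II.

\smallskip

``II$\Rightarrow$I''.
Assume $F=0$ and fix $\varphi\in\cd$.
By Lemma~\ref{l2} we need only show that $P\varphi\in D(h)$.

\smallskip

{\em Case 1.} $\cd$ is a core for $H$.

By (\ref{e1}) and the symmetry of the integral,
\begin{equation}\label{e2}
(P\varphi,H\psi)=(PH\varphi,\psi)
\end{equation}
for all $\psi\in\cd$.
The core property extends this to all $\psi\in D(H)$.
Hence $P\varphi\in D(H^*)=D(H)\subseteq D(h)$.

\smallskip

{\em Case 2.} $\Omega$ is open with a locally Lipschitz boundary.

Choose a non-negative $\rho\in\cd$, supported in the open unit ball, with
$\int\rho=1$.
Set $\rho_n(x)=n^d\rho(nx)$ and $u_n=\rho_n*\one_\Omega$.
Then $0\leq u_n\leq1$, $u_n\varphi\in\cd$ and $u_n\varphi\to P\varphi$ in
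$L_2(\Ri^d)$.
By weak compactness in the Hilbert space $D(h)$ it suffices to bound
$h(u_n\varphi)$ uniformly in~$n$.
With $K=\supp\varphi$ one has
\begin{equation}\label{e3}
\begin{split}
h(u_n\varphi)
&\leq2\,h(\varphi)+2\int\varphi^2\,\langle\nabla u_n,C\nabla u_n\rangle\\
&\leq2\,h(\varphi)+2\,\|\varphi\|_\infty^2\,\|C\nabla u_n\|_\infty\int_K|\nabla u_n| .
\end{split}
\end{equation}
We bound the last two factors separately.

First, fix $x$ and $k$.
The $k$-th component of $(C\nabla u_n)(x)$ is
$\int_\Omega\langle c_k(x),(\nabla\rho_n)(x-y)\rangle\,dy$.
Adding $F(\rho_n(x-\cdot)\,e_k)=0$ turns this into
\[
\int_\Omega\Big(\langle c_k(x)-c_k(y),(\nabla\rho_n)(x-y)\rangle
+\rho_n(x-y)\,(\divv c_k)(y)\Big)\,dy .
\]
Only points with $|x-y|<1/n$ contribute, and
$\|\nabla\rho_n\|_1=n\,\|\nabla\rho\|_1$.
So the modulus of the integral is at most
$\Lip(c_k)\,\|\nabla\rho\|_1+\|\divv c_k\|_\infty$.
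Thus $\sup_n\|C\nabla u_n\|_\infty<\infty$.

Secondly, $|\nabla u_n|\leq n\,\|\nabla\rho\|_1$, and $(\nabla u_n)(x)=0$ unless
$x$ is within distance $1/n$ of $\partial\Omega$.
The part of $\partial\Omega$ at distance at most $1$ from $K$ is compact, so it
is covered by finitely many Lipschitz graphs $x_1=\tau(x')$, each in its own
coordinates.
A point within distance $1/n$ of such a graph satisfies
$|x_1-\tau(x')|\leq(1+\Lip(\tau))/n$.
By Fubini's theorem the points of $K$ with this property form a set of measure
$O(1/n)$.
Therefore
\begin{equation}\label{e4}
\sup_n\int_K|\nabla u_n|<\infty .
\end{equation}
So the right hand side of (\ref{e3}) is bounded, and $P\varphi\in D(h)$.
\finishproof

The estimate of $C\nabla u_n$ is the elementary bound in Friedrichs' commutator
lemma \cite{Fri}.
That lemma also occurs in \cite{ERS1}, Proposition~2.1, where it serves to
compare the two families of flows.
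Its convergence statement is not required here.

\section{Perimeter and core properties}\label{S4}

It remains to derive the two variants stated in the introduction.

\medskip

\startproof{Proof of Proposition~\ref{p1}}
As before, we assume $F=0$, fix $\varphi\in\cd$ and show that $P\varphi\in D(h)$.

(a) In Case~2 above the regularity of $\Omega$ was used only to obtain (\ref{e4}).
If $\mu=\nabla\one_\Omega$ is a Radon measure, then $\nabla u_n=\rho_n*\mu$.
Hence $\int_K|\nabla u_n|\leq|\mu|(K_1)<\infty$, where $K_1$ is the set of
points at distance at most $1$ from $K$.
So (\ref{e4}) holds again.

(b) The semigroup $S$ is submarkovian and therefore acts consistently on the
$L_p$-spaces.
Let $-H_p$ be its generator on $L_p$.
The resolvents $(I+H_p)^{-1}$ and $(I+H)^{-1}$ agree on $L_1\cap L_\infty$.
In particular $H_p=H$ on $\cd$.
Put $\eta=P(I+H)\varphi$.
The identity (\ref{e2}) for $\psi\in\cd$ used only $F=0$, and it gives
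\[
(P\varphi,(I+H_p)\psi)=(\eta,\psi)
\]
for all $\psi\in\cd$.
Since $P\varphi,\eta\in L_1\cap L_\infty$, the core property extends this to all
$\psi\in D(H_p)$.
Take $\psi=(I+H_p)^{-1}\xi=(I+H)^{-1}\xi$ with $\xi\in\cd$.
Then $(P\varphi,\xi)=((I+H)^{-1}\eta,\xi)$ for all $\xi\in\cd$.
Hence $P\varphi=(I+H)^{-1}\eta\in D(H)\subseteq D(h)$.
\finishproof

\begin{thebibliography}{ERSZ}

\bibitem[ER]{ER}
A.F.M. ter Elst and D.W. Robinson,
Invariant subspaces of submarkovian semigroups.
{\em J. Evol. Equ.} {\bf 8} (2008), 661--671.

\bibitem[ERS1]{ERS1}
A.F.M. ter Elst, D.W. Robinson and A. Sikora,
Flows and invariance for elliptic operators.
Preprint, 2009, arXiv:0903.5482.

\bibitem[ERS2]{ERS2}
A.F.M. ter Elst, D.W. Robinson and A. Sikora,
Flows and invariance for degenerate elliptic operators.
{\em J. Aust. Math. Soc.} {\bf 90} (2011), 317--339.

\bibitem[ERSZ]{ERSZ}
A.F.M. ter Elst, D.W. Robinson, A. Sikora and Y. Zhu,
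Second-order operators with degenerate coefficients.
{\em Proc. London Math. Soc.} {\bf 95} (2007), 299--328.

\bibitem[EN]{EN}
K.-J. Engel and R. Nagel,
{\em One-parameter semigroups for linear evolution equations}.
Graduate Texts in Mathematics 194, Springer, New York, 2000.

\bibitem[Fri]{Fri}
K.O. Friedrichs,
The identity of weak and strong extensions of differential operators.
{\em Trans. Amer. Math. Soc.} {\bf 55} (1944), 132--151.

\bibitem[FOT]{FOT}
M. Fukushima, Y. Oshima and M. Takeda,
{\em Dirichlet forms and symmetric Markov processes}.
De Gruyter Studies in Mathematics 19, de Gruyter, Berlin, 1994.

\bibitem[Kat]{Kat}
T. Kato,
{\em Perturbation theory for linear operators}.
Second edition, Springer, Berlin, 1976.

\bibitem[RS1]{RS1}
D.W. Robinson and A. Sikora,
Degenerate elliptic operators: capacity, flux and separation.
{\em J. Ramanujan Math. Soc.} {\bf 22} (2007), 385--408.

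\bibitem[RS2]{RS2}
D.W. Robinson and A. Sikora,
Ellipticity and ergodicity.
Preprint, 2008, arXiv:0802.2743.

\end{thebibliography}

\end{document}
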